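\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}[section]

\def\mn{\medskip\noindent}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bZ{\mathbf{Z}}

\begin{document}

\title{A Short Proof of Two Phase Transitions for the\\
Contact Process on the Big World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Durrett and Jung showed that the contact process on the ``big
world,'' the infinite graph that describes their small world
locally, has two phase transitions when the range of the local
interaction is large. We give a short, self-contained proof that
works for every range. It has two steps. At the first critical
value a branching process bounds the number of infected sites on
each level of the graph. Reflecting the copies of $\bZ^d$
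independently then shows that few of these sites can lie on the way
back to the origin.
\end{abstract}

\section{Introduction}

The small worlds of Watts and Strogatz (1998) combine the local
connections of a lattice with random long-range ones. In the version
of Durrett and Jung (2007), sites of a $d$-dimensional torus are
joined when they are within distance $m$, and a random perfect
matching supplies the long-range edges. When the torus is large, the
neighborhood of a typical site looks like part of an infinite graph
$\mathcal{B}_m$, which they call the big world. This graph is our
subject.

We use their description of $\mathcal{B}_m$ as the free product of
$\bZ^d$ with a group of order two, whose generator we call $s$. A
site is a finite word in which nonzero vectors of $\bZ^d$ alternate
with the letter $s$, and the origin $o$ is the empty word. To
multiply two words, concatenate them and then repeatedly add adjacent
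vectors and erase any $0$ or $ss$. The short-range neighbors of $x$
are the sites $xz$ with $z\in\bZ^d$ and $0<\|z\|_\infty\le m$, and
its long-range neighbor is $xs$. (The sites $+(z_1,\ldots,z_n)$ and
$-(z_1,\ldots,z_n)$ of Durrett and Jung are $z_1sz_2\cdots sz_n$ and
$sz_1sz_2\cdots sz_n$.) The \emph{level} $\ell(x)$ is the number of
vectors in the word $x$, and $L_n$ is the set of sites on level $n$.
Neighbors differ in level by at most one.

The contact process runs in discrete time. Let $M=(2m+1)^d$. Put
$q(x,y)=\alpha/M$ if $y$ is $x$ or a short-range neighbor of $x$,
$q(x,xs)=\beta$, and $q(x,y)=0$ otherwise. Independently for all
$x$, $y$ and $t$, draw an arrow from $(x,t)$ to $(y,t+1)$ with
probability $q(x,y)$. Let $B^x_t$ be the set of $y$ for which a path
of arrows leads from $(x,0)$ to $(y,t)$, and write $B_t=B^o_t$. Since
$q$ is invariant under left multiplication, $B^x_t$ has the same law
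as $xB_t$.

We fix the ratio $r=\alpha/\beta$ and vary $\lambda=\alpha+\beta$
over $(0,\lambda_{\max}]$, where $\lambda_{\max}$ is the value at
which $\max\{\alpha/M,\beta\}=1$. The process is increasing in
$\lambda$. Up to a fixed time it involves only finitely many possible
arrows, so expectations at a fixed time are continuous in $\lambda$.
The critical values for weak and strong survival are
\begin{align*}
\lambda_1&=\inf\{\lambda:\bP(B_t\neq\emptyset\text{ for all }t)>0\},\\
\lambda_2&=\inf\{\lambda:\liminf_{t\to\infty}\bP(o\in B_t)>0\}.
\end{align*}
We have $1\le\lambda_1\le\lambda_{\max}$, because
$\bE|B_t|\le\lambda^t$, and because at $\lambda_{\max}$ the origin is
infected at all even times.

For the continuous-time process on homogeneous trees,
$\lambda_1<\lambda_2$ was proved by Pemantle (1992) in degree at
least four and by Liggett (1996) in degree three. Stacey (1996) gave
a proof that needs no estimate of either critical value. Huang (2020)
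extended the result to periodic trees, and Komj\'athy, Seiler and
Valesin (2026) have obtained it for certain trees of complete graphs.
Exponential growth of the graph is not enough by itself; see Pemantle
and Stacey (2001).

Durrett and Jung proved that $\lambda_1<\lambda_2$ on $\mathcal{B}_m$
when $m\ge m_0(r,d)$. They bound the two critical values separately
in the limit $m\to\infty$. For $\lambda_1$ they approximate the
process by a branching random walk. For $\lambda_2$ they pass to a
branching random walk on a second graph, project it to a birth and
death chain, and solve for a generating function. They report that
they could not adapt Stacey's method, and we know of no other proof
of their theorem. We show that the method can be adapted. The
resulting proof needs none of these comparisons, and it gives $m_0=1$.

\begin{theorem}\label{main}
For all $d\ge1$, $m\ge1$ and $0<r<\infty$, the contact process on
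$\mathcal{B}_m$ has $\lambda_1<\lambda_2$.
\end{theorem}

The theorem comes from two propositions. The first, proved in Section
\ref{levels}, says that up to and including $\lambda_1$ the infection
is sparse on every level and eventually leaves it.

\begin{prop}\label{p1}
If $\lambda\le\lambda_1$ then $\bE|B_t\cap L_n|\le 4/\beta^2$ for all
$t$ and $n$, and $\bE|B_t\cap L_n|\to0$ as $t\to\infty$ for each $n$.
\end{prop}

To measure how close the infection is to the origin, give the site
$x$ weight $h(x)=2^{-\ell(x)/2}$, and let $h(A)=\sum_{x\in A}h(x)$.
The second proposition, proved in Section \ref{weight}, uses the same
level counts to control the weight from \emph{every} starting point.

\begin{prop}\label{p2}
For all $\lambda$, $t$ and $x$ we have
$\bE h(B^x_t)\le\theta_t\,h(x)$, where
$$
\theta_t=\sqrt2\,\sum_{n=0}^t (n+1)\,2^{-n/2}\,\bE|B_t\cap L_n|.
$$
\end{prop}

In Section \ref{pf} we combine the two and finish the proof. The only
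outside results we use are that a Galton--Watson process with mean
larger than one can survive, and L\'evy's zero-one law.

The plan of making an expected weight smaller than one at
$\lambda_1$, and then increasing $\lambda$ slightly, is Stacey's. He
used the bound on the mean size of the critical process due to
Morrow, Schinazi and Zhang (1994), which Proposition \ref{p1} replaces
here. Branching processes built from disjoint half-spaces appear in
Section 2 of Durrett and Jung. Our comparison of the process with its
restriction to a half-space is modeled on arguments for trees; see
Lalley and Sellke (1998) and Section I.4 of Liggett (1999).

The step that carries Stacey's plan over to the big world is
Proposition \ref{p2}. On a homogeneous tree the process is uniformly
distributed over each sphere. That fails on $\mathcal{B}_m$, but each
vector in a word can still be replaced by its negative, and this
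two-fold symmetry is enough. Sorting products by the number of
cancellations, as we do there, is familiar from the inequality of
Haagerup (1979) for free groups.

Theorem \ref{main} does not locate the critical values. For
completeness, Section \ref{large} gives short proofs of the two
asymptotic bounds of Durrett and Jung. That section is not needed for
the theorem.

\begin{prop}[Durrett and Jung]\label{p3}
Fix $\alpha>0$ and $0<\beta\le1$.
$(a)$ If $\alpha+\beta>1$ then the process survives with positive
probability for large $m$.
$(b)$ If $\alpha+\beta^2<1$ then $\bP(o\in B_t)\to0$ for large $m$.
\end{prop}

\section{An Upper Bound on the Infection at Each Level}\label{levels}

Let $H$ be the half-space of words that do not begin with $s$. The
only edge leaving $H$ joins $o$ to $s$. Define $B^+_t$ in the same
way as $B_t$, using only paths that stay in $H$. Let $W_n$ be the set
of words $z_1sz_2s\cdots z_ns$ with all $z_i\ne0$, and let
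$W_0=\{o\}$. Concatenation is a bijection from $W_k\times W_n$ to
$W_{k+n}$. For $x\in W_n$ with $n\ge1$, the set $xH$ consists of the
words that begin with $x$. These sets are therefore disjoint as $x$
runs over $W_n$.

\begin{lemma}\label{gw}
If $\lambda\le\lambda_1$ then $\bE|B^+_T\cap W_k|\le1$ for all
$k,T\ge1$.
\end{lemma}

\begin{proof}
By continuity we may assume $\lambda<\lambda_1$. Let generation $0$
be $\{o\}$. The children of a site $x$ in generation $j$ are the
sites of $xW_k$ reached at time $(j+1)T$ by paths from $(x,jT)$ that
stay in $xH$. Generation $j$ is contained in $W_{jk}$, so its members
use disjoint half-spaces. Different generations use disjoint time
intervals. We thus have a Galton--Watson process with offspring mean
$\bE|B^+_T\cap W_k|$. It dies out, since generation $j$ is contained
in $B_{jT}$, so this mean is at most one.
\end{proof}

Let $u(x)$ be the probability that $x\in B_t$ for some $t\ge0$. We
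now remove the restriction to $H$ by starting so far inside it that
the restriction is not felt.

\begin{lemma}\label{hit}
If $\lambda\le\lambda_1$ then $\sum_{x\in W_n}u(x)\le1$ for all $n$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Fix $n,t\ge1$, and let
$$
u_t(x)=\bP(x\in B_0\cup\cdots\cup B_t),\qquad a=\sum_{x\in W_n}u_t(x).
$$
By monotone convergence it is enough to show that $a\le1$. Let
$w=(es)^t\in W_t$, where $e$ is a coordinate unit vector, and let
$c=\bP(w\in B^+_{2t})>0$.

Given $x_1,\ldots,x_j\in W_n$, consider the following event. First,
$w\in B^+_{2t}$. Next, the infection from $(w,2t)$ reaches $wx_1$
within $t$ steps. Restarted from $wx_1$ alone at the first time it
arrives there, it reaches $wx_1x_2$ within $t$ more steps, and so on
up to $wx_1\cdots x_j$. By the strong Markov property this event has
probability $c\,u_t(x_1)\cdots u_t(x_j)$.

Each of the $j$ legs starts in $H$ on level $t$ or higher and has at
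most $t$ steps, so it cannot leave $H$. Hence on our event
$wx_1\cdots x_j\in B^+_T$ for some $1\le T\le(j+2)t$. Summing over
$x_1,\ldots,x_j$ and using Lemma \ref{gw},
$$
c\,a^j\le\sum_{T=1}^{(j+2)t}\bE|B^+_T\cap W_{t+jn}|\le(j+2)t.
$$
This holds for all $j$, so $a\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Every $x\in L_n$ is one of $w$, $sw$, $ws$, $sws$ for some
$w\in W_n$, and then $w$ is one of $x$, $sx$, $xs$, $sxs$. The strong
Markov property gives $u(yy')\ge u(y)u(y')$, and $u(s)\ge\beta$, so
$u(w)\ge\beta^2u(x)$. By Lemma \ref{hit},
\begin{equation}\label{sum}
\sum_{x\in L_n}u(x)\le4/\beta^2 .
\end{equation}
Since $\bP(x\in B_t)\le u(x)$, this proves the first assertion.

Now fix two sites $x$ and $y$. Whenever $x\in B_t$, the conditional
probability, given the past, that $y$ is ever infected is at least
$u(x^{-1}y)>0$. By L\'evy's zero-one law these conditional
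probabilities converge almost surely to the indicator that $y$ is
ever infected. Therefore
$$
\limsup_{t\to\infty}\bP(x\in B_t)\le
\bP(x\in B_t\text{ infinitely often})\le u(y).
$$
The set $L_1$ is infinite, so (\ref{sum}) gives $\inf_y u(y)=0$. Thus
$\bP(x\in B_t)\to0$ for each $x$. The second assertion follows from
(\ref{sum}) and dominated convergence.
\end{proof}

\section{An Upper Bound on the Expected Weight}\label{weight}

Given a sequence of signs $\sigma=(\sigma_1,\sigma_2,\ldots)$, let
$y^\sigma$ be the word obtained from $y$ by multiplying its $i$th
vector from the left by $\sigma_i$, for every $i$. The map
$y\mapsto y^\sigma$ is a bijection that fixes $o$, and
$(ys)^\sigma=y^\sigma s$. If $v$ is empty or ends in $s$, the map
sends $vz$ to $v^\sigma(\sigma_{\ell(v)+1}z)$ for all $z\in\bZ^d$. It
therefore preserves both kinds of edges, and
\begin{equation}\label{sym}
\bP(y^\sigma\in B_t)=\bP(y\in B_t).
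\end{equation}

\begin{proof}[Proof of Proposition \ref{p2}]
Let the $\sigma_i$ be independent fair signs, and write $\bE_\sigma$
for the average over them. Since $B^x_t$ has the law of $xB_t$,
(\ref{sym}) gives
$$
\bE h(B^x_t)=\sum_y\bP(y\in B_t)\,h(xy)
=\sum_y\bP(y\in B_t)\,\bE_\sigma h(xy^\sigma).
$$
As $B_t$ lies on levels $0,\ldots,t$, it remains to show that for
$y\in L_n$,
\begin{equation}\label{avg}
\bE_\sigma h(xy^\sigma)\le\sqrt2\,(n+1)\,2^{-n/2}\,h(x).
\end{equation}

List the vectors of $x$ from the right as $x_1,x_2,\ldots$, and those
of $y$ from the left as $y_1,\ldots,y_n$. Let $K$ be the largest
$k\in\{0,\ldots,\min(\ell(x),n)\}$ such that $\sigma_iy_i=-x_i$ for
all $i\le k$. When the product $xy^\sigma$ is reduced, at most $K$
pairs of vectors cancel, and at most one further pair merges into a
single vector. So $\ell(xy^\sigma)\ge\ell(x)+n-2K-1$, that is,
$$
h(xy^\sigma)\le\sqrt2\;2^K\,2^{-n/2}\,h(x).
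$$
Because $y_i\ne0$, at most one value of $\sigma_i$ makes
$\sigma_iy_i=-x_i$. Hence $K=k$ has probability at most $2^{-k}$, and
$\bE_\sigma2^K\le n+1$. This proves (\ref{avg}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

At $\lambda=\lambda_1$, Proposition \ref{p1} and dominated
convergence give $\theta_t\to0$. In particular $\bP(o\in B_t)\to0$,
so $\lambda_1<\lambda_{\max}$. Fix $T\ge1$ with $\theta_T<1$. By
continuity, $\theta_T<1$ also at some $\lambda>\lambda_1$. At this
$\lambda$, the Markov property and Proposition \ref{p2} give
$$
\bE h(B_{t+T})\le\bE\sum_{x\in B_t}\theta_T\,h(x)=\theta_T\,\bE h(B_t)
$$
for all $t$. Hence $\bP(o\in B_t)\le\bE h(B_t)$ tends to zero
exponentially fast. By monotonicity,
$\lambda_2\ge\lambda>\lambda_1$. \qed

\section{Bounds on the Critical Values for Large Range}\label{large}

\begin{proof}[Proof of Proposition \ref{p3}]
$(a)$ If $x\ne x'$ then at most one of them is the long-range
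neighbor of $y$, so $q(x,y)q(x',y)\le(\alpha/M)(q(x,y)+q(x',y))$.
Applying the Bonferroni inequality to $\bP(y\in B_{t+1}\mid B_t)$ and
summing over $y$, we get
$$
\bE|B_{t+1}|\ge\lambda\,\bE|B_t|-\frac{\alpha\lambda}{M}\,\bE(|B_t|^2).
$$
The number of arrows leaving a set $A$ in one step has mean
$\lambda|A|$ and variance at most $\lambda|A|$, so
$\bE(|B_t|^2)\le(\lambda^2+\lambda)^t$. By induction on $t$,
$\bE|B_t|\to\lambda^t$ as $m\to\infty$. Choose $t$ with
$\lambda^t>4(t+1)/\beta^2$. For large $m$ we then have
$\bE|B_t|>4(t+1)/\beta^2$, and Proposition \ref{p1} forces
$\lambda>\lambda_1$.

$(b)$ Choose $b\in(\beta,1)$ with $\alpha+\beta b<1$, and let
$\rho=M^{-1/2}$. Put $g(x)=b\rho^{\ell(x)}$ if $x$ is empty or ends
in $s$, and $g(x)=\rho^{\ell(x)}$ otherwise. Each copy $x\bZ^d$ of
the lattice has exactly one site of the first kind, and its other
sites are one level higher. Thus, for $x$ of the first and second
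kinds respectively, $\sum_yq(x,y)g(y)/g(x)$ is at most
$$
\frac{\beta}{b}+\frac{\alpha\rho}{b}+\alpha\rho^2
\qquad\text{and}\qquad
\alpha+\beta b+\alpha b\rho .
$$
For large $m$ both numbers are less than one, and then
$b\,\bP(o\in B_t)\le\bE\sum_{x\in B_t}g(x)\to0$.
\end{proof}

\section*{References}

\mn Durrett, R. and Jung, P. (2007). Two phase transitions for the
contact process on small worlds. \emph{Stoch. Proc. Appl.} {\bf 117},
1910--1927. arXiv:math/0501481.

\mn Haagerup, U. (1979). An example of a non nuclear $C^*$-algebra,
which has the metric approximation property. \emph{Invent. Math.}
{\bf 50}, 279--293.

\mn Huang, X. (2020). Exponential growth and continuous phase
transitions for the contact process on trees. \emph{Electron. J.
Probab.} {\bf 25}, paper 77.

\mn Komj\'athy, J., Seiler, M., and Valesin, D. (2026). How
communities help epidemics persist. arXiv:2611.27843.

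\mn Lalley, S. P. and Sellke, T. (1998). Limit set of a weakly
supercritical contact process on a homogeneous tree. \emph{Ann.
Probab.} {\bf 26}, 644--657.

\mn Liggett, T. M. (1996). Multiple transition points for the contact
process on the binary tree. \emph{Ann. Probab.} {\bf 24}, 1675--1710.

\mn Liggett, T. M. (1999). \emph{Stochastic Interacting Systems:
Contact, Voter and Exclusion Processes.} Springer, Berlin.

\mn Morrow, G. J., Schinazi, R. B., and Zhang, Y. (1994). The
critical contact process on a homogeneous tree. \emph{J. Appl.
Probab.} {\bf 31}, 250--255.

\mn Pemantle, R. (1992). The contact process on trees. \emph{Ann.
Probab.} {\bf 20}, 2089--2116.

\mn Pemantle, R. and Stacey, A. M. (2001). The branching random walk
and contact process on Galton--Watson and nonhomogeneous trees.
\emph{Ann. Probab.} {\bf 29}, 1563--1590.

\mn Stacey, A. M. (1996). The existence of an intermediate phase for
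the contact process on trees. \emph{Ann. Probab.} {\bf 24},
1711--1726.

\mn Watts, D. J. and Strogatz, S. H. (1998). Collective dynamics of
`small-world' networks. \emph{Nature} {\bf 393}, 440--442.

\end{document}
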